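\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Kodaira Dimension of Product-Quotient Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group act faithfully on each of $n$ curves of genus at least two. We prove that the diagonal quotient of their product is of general type if $n\geq5$ and has positive Kodaira dimension if $n=4$. Both statements are sharp. In particular, there are no Calabi--Yau product-quotient varieties of dimension greater than three, and five is the optimal exponent in the correlation theorem for isotrivial families of curves, in every genus.
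\end{abstract}

\subjclass[2020]{14J40; 14H37; 14J32}
\maketitle

\section*{Introduction}
A product-quotient variety is a quotient $X=(C_1\times\dots\times C_n)/G$, where the $C_i$ are smooth projective curves of genus at least two and the finite group $G$ acts faithfully on each $C_i$ and diagonally on the product. If the action is free, $X$ is isogenous to a product in the sense of Catanese \cite{Cat00} and is of general type. For an arbitrary action and $n\geq2$, the divisor $K_X$ is still ample. However, $X$ may have non-canonical singularities, and these can lower its Kodaira dimension.

Product-quotient surfaces have been studied extensively (see e.g.\ \cite{BP12}), and Garbagnati and Penegini \cite{GP15} found K3 surfaces among them. Favale, Gleissner and Pignatelli \cite{FGP20} gave a method for computing the plurigenera in any dimension and applied it to the construction of Calabi--Yau threefolds. This leads to the problem of deciding in which dimensions a product-quotient variety can be Calabi--Yau, or can fail to be of general type at all.

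The same problem arises in the work of Caporaso, Harris and Mazur \cite{CHM97} on rational points. Their correlation theorem says that a high fibre power of a family of curves of genus at least two dominates a positive-dimensional variety of general type. Its isotrivial case rests on the fact that $C^n/G$ is of general type for large $n$. The Reid--Tai criterion gives this once $n$ is at least the largest order of an element of $G$, a bound which can be $4g+2$ in genus $g$. We show that the correct bound depends neither on the group nor on the curves.

\begin{maintheorem}[Theorems \ref{four} and \ref{five}]
Let $X=(C_1\times\dots\times C_n)/G$ be a product-quotient variety.
\begin{enumerate}
\item[(i)] If $n\geq5$, then $X$ is of general type.
\item[(ii)] If $n=4$, then $\kappa(X)\geq1$. Moreover, $X$ is of general type unless $G$ has an abelian subgroup of index at most two or $G/Z(G)$ is isomorphic to $A_4$ or $S_4$.
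\end{enumerate}
\end{maintheorem}

Section \ref{sectionexamples} shows that these bounds cannot be improved. There is a fourfold with $\kappa=1$ and a threefold with $\kappa=0$, and in every genus there are uniruled threefolds and fourfolds not of general type. We do not classify the threefolds which are not of general type. For factors of higher dimension we obtain a non-explicit bound on $n$ that depends only on their dimension (Theorem \ref{higher}). This makes the isotrivial case of the correlation theorems of Hassett \cite{Has96} and Abramovich \cite{Ab97} uniform.

The essential case is $n=4$. Linearizing the stabilizers turns the extension of pluricanonical forms into vanishing conditions at the fixed points, as in \cite{FGP20}. We satisfy part of these conditions with divisors pulled back from the factors, and we count the remaining ones asymptotically, in the manner of Tai \cite{Tai82}. The count is small when the relevant conjugacy classes of $G$ are large (Prop.\ \ref{criterion}). When they are small, the group is so restricted that we can write down pluricanonical divisors explicitly.

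\section{Preliminaries}
\subsection{Notation}
All varieties are complex. The Kodaira dimension $\kappa(X)$ of a singular variety is that of a resolution, and ``general type'' is understood accordingly.

Throughout, $G$ is a finite group, $Z(G)$ is its centre and $\bar G=G/Z(G)$. The image of $g\in G$ in $\bar G$ is $\bar g$.

A divisor on a factor of a product and its pull-back to the product are denoted by the same symbol. The letter $\eta$ stands for a sufficiently small positive rational number, and $x_+=\max(x,0)$.

\subsection{Curves with a group action}
Let $G$ act faithfully on a smooth projective curve $C$ of genus at least two, with quotient map $\pi\colon C\to B$. The stabilizer of $P\in C$ is cyclic, say of order $m_P$. Let $\gamma_P$ be the generator acting on $T_PC$ by $\exp(2\pi\sqrt{-1}/m_P)$. For a branch point $b\in B$ we put $m_b=m_P$ and $\gamma_b=\gamma_P$, where $\pi(P)=b$. Thus $\gamma_b$ is defined up to conjugacy. If $B\cong\PP^1$, the $\gamma_b$ can be chosen so that they generate $G$ and have product $1$. If moreover there are exactly three branch points, the triple of the $m_b$ is called the signature.

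We say that $C$ is
\begin{itemize}
\item of \emph{kind I} if it has signature $(2,3,m)$, so that $m\geq7$;
\item of \emph{kind II} if it has signature $(2,m',m)$ with $4\leq m'\leq m$, so that $m\geq5$;
\item of \emph{kind III} in all other cases.
\end{itemize}

\begin{definition}
A weight $w$ on $C$ assigns a rational number $w(b)\geq1/m_b$ to each branch point $b$. We set
\[
D(w)=\sum_b\sum_{\pi(P)=b}(m_bw(b)-1)P,\qquad
\delta(w)=2g(B)-2+\sum_b(1-w(b)).
\]
For rational $t>0$, the weight $w^t$ is given by $w^t(b)=\max(1/m_b,t)$. To lower a weight means to subtract $\eta$ from every value with $w(b)>1/m_b$.
\end{definition}

The $\Q$-divisor $D(w)$ is effective. By the Hurwitz formula,
\begin{equation}\label{hurwitz}
K_C-D(w)\sim_\Q\pi^*\Bigl(K_B+\sum_b(1-w(b))b\Bigr),
\end{equation}
which has degree $|G|\delta(w)$. In particular $D(w)\sim_\Q K_C$ if $B\cong\PP^1$ and $\delta(w)=0$.

\begin{lemma}\label{weights}
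We have $\delta(w^{1/6})=0$ for kind I and $\delta(w^{1/4})=0$ for kind II. For kind III we have $\delta(w^{1/3})\geq0$ and $\delta(w^{1/4})>0$. Lowering a weight with $\delta\geq0$ gives a weight with $\delta>0$.
\end{lemma}
\begin{proof}
The two equalities are immediate. For kind III, either $g(B)\geq1$, or there are at least four branch points, each contributing at least $1/2$ to $\delta(w^{1/3})$, or there are three, each contributing $2/3$. Hence $\delta(w^{1/3})\geq0$. Passing from $w^{1/3}$ to $w^{1/4}$, or lowering a weight, strictly increases $\delta$ unless all values already equal $1/m_b$. In that case $\delta=\deg K_C/|G|>0$.
\end{proof}

\subsection{Pluricanonical forms on the quotient}
Let $n\geq2$, let $\Pi=C_1\times\dots\times C_n$, and let $X=\Pi/G$ be a product-quotient variety. A \emph{fixed pair} $(g,P)$ consists of an element $g\neq1$ and a point $P=(P_1,\dots,P_n)$ fixed by $g$. There are finitely many fixed pairs. For each of them we write
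\[
g=\gamma_{P_i}^{k_i},\qquad 0<k_i<m_{P_i},\qquad \alpha_i=k_i/m_{P_i}.
\]
Let $z_i$ be a local coordinate of $C_i$ at $P_i$, and let $v=v_{g,P}$ be the monomial valuation with $v(z_i)=\alpha_i$. It does not depend on the choice of the $z_i$.

\begin{definition}
An effective $\Q$-divisor $D\sim_\Q K_\Pi$ is admissible if, for every fixed pair,
\begin{equation}\label{adm}
\alpha_1+\dots+\alpha_n+v(D)\geq1 .
\end{equation}
We let $R_d\subset H^0(\Pi,dK_\Pi)$ be the subspace consisting of $0$ and the sections $\sigma$ for which $\frac1d\operatorname{div}\sigma$ is admissible.
\end{definition}

The next lemma is a form of the toric extension criterion (cf.\ \cite{Tai82,FGP20}). It will be important that the divisors are not required to be $G$-invariant.

\begin{lemma}\label{extension}
If there is an admissible divisor, then $\kappa(X)\geq0$. If there are two distinct ones, then $\kappa(X)\geq1$. If $\limsup_d d^{-n}\dim R_d>0$, then $X$ is of general type.
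\end{lemma}
\begin{proof}
The map $\Pi\to X$ is \'etale away from the finitely many points $P$ with $G_P\neq\{1\}$. At such a point, choose the $z_i$ so that $G_P$ acts linearly. Then $X$ is locally the toric variety of the positive orthant in the lattice $N$ generated by $\Z^n$ and the vectors $\alpha(g,P)=(\alpha_1,\dots,\alpha_n)$. These vectors represent the non-zero classes of $N/\Z^n$.

Let $\tilde X\to X$ be a projective resolution which is toric at these points and an isomorphism elsewhere. Let $\varphi\colon\tilde\Pi\to\tilde X$ be its normalization in $\C(\Pi)$. Locally, write $\sigma\in R_d$ as
\[
\sigma=f\cdot(z_1\cdots z_n)^d\Bigl(\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}\Bigr)^{\otimes d}
\]
with $f$ holomorphic. Consider the exceptional divisor given by a primitive vector $\nu\in N$, and let $v_\nu$ be the monomial valuation with $v_\nu(z_i)=\nu_i$. Above this divisor, $\sigma$ is a regular section of $\varphi^*(dK_{\tilde X})$ if and only if $v_\nu(f)+d\sum\nu_i\geq d$. Now $\nu$ is componentwise at least some $\alpha(g,P)$ or some unit vector. So the inequality follows from \eqref{adm} in the first case and is trivial in the second.

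Thus $R_d\subset H^0(\tilde\Pi,d\varphi^*K_{\tilde X})$. The lemma follows, since the Iitaka dimension is invariant under pull-back by a surjective morphism \cite[Theorem 5.13]{Ue75}.
\end{proof}

\subsection{A numerical criterion}
The \emph{type} of a fixed pair is the tuple $\tau=(b_i,k_i)_{i=1}^n$, where $b_i$ is the branch point below $P_i$. It determines the conjugacy class of $g$. We call this the class of $\tau$ and denote its cardinality by $s(\tau)$. The order of $\tau$ is the order of $g$.

Given weights $w_i$ on the $C_i$, we write $\delta_i=\delta(w_i)$ and define the \emph{defect} of $\tau$ by
\[
\eps(\tau)=1-\sum_ik_iw_i(b_i).
\]
We have
\begin{equation}\label{share}
\alpha_i+v(D(w_i))=k_iw_i(b_i).
\end{equation}
So for $D=\sum D(w_i)+D'$, condition \eqref{adm} reads $v(D')\geq\eps(\tau)$.

\begin{remark}\label{small}
If $g$ has order at most $n$, then all $\alpha_i\geq1/n$. Hence \eqref{adm} holds at $(g,P)$ for every effective $D$, and the defect is non-positive for all weights.
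\end{remark}

\begin{proposition}[Criterion for general type]\label{criterion}
Suppose that all $\delta_i>0$ and that
\begin{equation}\label{count}
\sum_\tau\frac{\eps(\tau)_+^{\,n}}{s(\tau)^{n-1}\,k_1\cdots k_n}<n!\,\delta_1\cdots\delta_n,
\end{equation}
where the sum runs over the types of the fixed pairs. Then there is an admissible divisor, and $X$ is of general type.
\end{proposition}
\begin{proof}
Let $L=K_\Pi-\sum D(w_i)$. For divisible $d$, \eqref{hurwitz} and the K\"unneth formula give
\[
h^0(dL)=d^n|G|^n\delta_1\cdots\delta_n+O(d^{n-1}).
\]
A section of $dL$ yields an element of $R_d$ if, at each fixed pair of type $\tau$, its Taylor series contains no monomial $z^e$ with $\sum\alpha_ie_i<d\eps(\tau)$. The number of these monomials is
\[
\frac{d^n\eps(\tau)_+^{\,n}}{n!}\prod_i\frac{m_{b_i}}{k_i}+O(d^{n-1}).
\]
The map $P_i\mapsto\gamma_{P_i}^{k_i}$ from the fibre over $b_i$ to the class of $\tau$ is $G$-equivariant, so each of its fibres has $|G|/(m_{b_i}s(\tau))$ elements. There are therefore $|G|^ns(\tau)^{1-n}/\prod m_{b_i}$ fixed pairs of type $\tau$. Subtracting all these linear conditions from $h^0(dL)$ and using \eqref{count}, we get $\dim R_d\geq cd^n$ for some $c>0$ and all large divisible $d$. Now apply Lemma \ref{extension}.
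\end{proof}

\section{Product-quotient fourfolds}
We first bound the conjugacy classes attached to curves of kind I. We then treat fourfolds without and with a factor of kind I separately.

\subsection{Curves of signature $(2,3,m)$}
Let $C$ be of kind I. Then $G$ is generated by elements $x,y,\gamma$ of orders $2,3,m$ with $xy\gamma=1$. Let $\ell$ be the order of $\bar\gamma$, which we call the \emph{level} of $C$, and let $s$ be the number of conjugates of $\gamma$.

\begin{lemma}\label{groups}
We have $\ell\geq3$ and $s\geq\ell+1$. Moreover:
\begin{enumerate}
\item[(i)] If $\ell=3$, then $\bar G\cong A_4$ and $m=12$. If $\ell=4$, then $\bar G\cong S_4$. In both cases $Z(G)=\langle\gamma^\ell\rangle$ and $C/Z(G)\cong\PP^1$, and every $G$-curve of kind I has the same level.
\item[(ii)] If $\ell=6$, then every $G$-curve of kind I has level $6$ and the same $m$.
\item[(iii)] If $\ell=5$ or $\ell\geq7$, then $s\geq12$. If $m=7$, then $s\geq19$.
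\end{enumerate}
\end{lemma}
\begin{proof}
Since $m\nmid6$, the group $G$ is not abelian. So $\bar G$ is not cyclic, $\bar x$ and $\bar y$ have orders $2$ and $3$, and $\ell\geq2$. The group $\bar G$ acts on $C/Z(G)$ with signature $(2,3,\ell)$.

The conjugate elements $\gamma=y^{-1}x$ and $\gamma_0=xy^{-1}$ satisfy $\gamma\gamma_0=y$, so they generate $G$. Let $H$ be the centralizer of $\gamma$. The stabilizer of $\gamma_0$ under conjugation by $H$ is then $Z(G)$. The orbit of $\gamma_0$ has $\nu=|H/Z(G)|$ elements and does not contain $\gamma$. Hence
\begin{equation}\label{valency}
\ell\mid\nu,\qquad s\geq\nu+1,\qquad |\bar G|=s\nu .
\end{equation}

Suppose that $\ell\leq5$. The triangle group of signature $(2,3,\ell)$ is $S_3$, $A_4$, $S_4$ or $A_5$. It maps onto $G/\langle\gamma^\ell\rangle$, which maps onto $\bar G$. None of its proper quotients preserves the orders of the three generators, so both maps are isomorphisms. Thus $Z(G)=\langle\gamma^\ell\rangle$, and $C/Z(G)\cong\PP^1$ by the Hurwitz formula. The cyclic cover $C\to C/Z(G)$ has $|\bar G|/\ell$ branch points, each with local monodromy $\gamma^\ell$. Therefore $m$ divides $|\bar G|$. This excludes $\ell=2$ and gives $m=12$ for $\ell=3$. As the elements of $A_4$ and $S_4$ have order at most $4$, these groups determine the level. This proves (i). If $\ell=5$, then $\bar\gamma$ already has $12$ conjugates.

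Suppose that $\ell\geq7$. By the Hurwitz formula, $|\bar G|(\ell-6)/(6\ell)$ is an even integer. If $s\leq11$, then \eqref{valency} gives $\nu=\ell$, so $12\mid s(\ell-6)$. This is impossible for $7\leq\ell<s\leq11$. If $m=7$, then $\ell=7$, and $84$ divides $|\bar G|$. If in addition $s\leq18$, then \eqref{valency} forces $(s,\nu)=(12,7)$ or $(18,14)$. But groups of order $84$ or $252$ are solvable, while $\bar G$ is perfect. This proves (iii).

The commutator subgroup of $\Z_2*\Z_3=PSL_2(\Z)$ is the fundamental group of a once-punctured torus, and $(xy)^6$ is a loop around the puncture. So for every curve of kind I, the second derived group $G''$ is the normal closure of $\gamma^6$. If $\ell=6$, then $G''$ is central of order $m/6$. Any other $G$-curve of kind I then has level dividing $6$. Its level is not $3$, because $\bar G\not\cong A_4$. Hence its level is $6$ and its signature is $(2,3,6|G''|)$. This proves (ii).
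\end{proof}

\subsection{Fourfolds without a factor of kind I}
In this subsection and the next, $n=4$. By Remark \ref{small}, only types of order at least $5$ impose conditions.

\begin{proposition}\label{without}
Assume that no $C_i$ is of kind I. Then either Prop.\ \ref{criterion} applies for suitable weights, or $G$ has an abelian subgroup of index at most two and there are two distinct admissible divisors.
\end{proposition}
\begin{proof}
If some curve is of kind III, take $w^{1/3}$ on it and $w^{1/4}$ on the others. All defects are negative. After lowering the weights, Prop.\ \ref{criterion} applies by Lemma \ref{weights}.

So assume that all four curves are of kind II, and take $w_i=w^{1/4}$. All $\delta_i$ vanish and all defects are non-positive, so $D=\sum D(w_i)$ is admissible. Call a type \emph{critical} if it has order at least $5$ and defect $0$. Such a type has all $k_i=1$. Under a small change of the weights or of $D$, only the critical types need to be checked. If there are none, we lower the weights and apply Prop.\ \ref{criterion}. Otherwise, let $\mathcal C$ be the class of a critical type. Let $s=|\mathcal C|$, and let $m\geq5$ be the order of its elements.

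\textbf{Case $s\geq3$.} Let $r_i\geq1$ be the number of branch points $b$ of $C_i$ with $\gamma_b\in\mathcal C$. Subtract $\eta$ from the weights at these points only. Then $\delta_i=r_i\eta$. The types with positive defect are the $r_1r_2r_3r_4$ critical types of class $\mathcal C$, and their defect is $4\eta$. Since $4^4/3^3<4!$, inequality \eqref{count} holds.

\textbf{Case $s=2$.} Write $\mathcal C=\{\gamma,\gamma'\}$. These two elements have the same centralizer $H$, which has index two and contains them. The double cover $C_i/H\to\PP^1$ is unramified over a branch point $b_i$ with $\gamma_{b_i}\in\mathcal C$. So it is branched exactly over the other two branch points. It follows that $b_i$ is unique and that $C_i/H\cong\PP^1$. The cover $C_i\to C_i/H$ has at most three branch points, two of which have monodromy $\gamma$ and $\gamma'$. Hence $H=\langle\gamma,\gamma'\rangle$ is abelian.

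The fibre of $C_i$ over $b_i$ consists of the two $H$-orbits $F_i=\{P:\gamma_P=\gamma\}$ and $F_i'=\{P:\gamma_P=\gamma'\}$, and $mF_i\sim mF_i'$. These points have coefficient $m/4-1>0$ in $D$. Therefore
\[
D+\eta(F_1-F_1')-\eta(F_2-F_2')
\]
is effective and $\Q$-linearly equivalent to $K_\Pi$. It has the same valuation as $D$ at each fixed pair of critical type. So it is a second admissible divisor.

\textbf{Case $s=1$.} Now $\mathcal C=\{\gamma\}$ is central. The monodromy elements of $C_i$ are an involution $\iota_i$, the element $\gamma$, and $\gamma_i'=\iota_i\gamma^{-1}$. In particular $G$ is abelian. Since $\gamma^4\neq1$, we have $\gamma_i'\neq\gamma$ and $(\gamma_i')^4\neq1$. So $\gamma_i'$ has order at least $5$.

On $C_1$, add $\eta$ to the weight at the branch point of $\gamma$ and subtract $\eta$ at that of $\gamma_1'$. On $C_2$, do the opposite. The $\delta_i$ remain zero. A critical type uses either the four branch points of $\gamma$ or the four branch points of the $\gamma_i'$, so its defect remains zero. The new weights give a second admissible divisor.
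\end{proof}

\subsection{Fourfolds with a factor of kind I}
Let $C_1,\dots,C_a$ be the factors of kind I, where $1\leq a\leq4$. We call $X$ \emph{exceptional} if $a\geq2$ and these curves have level $3$ or $4$ (cf.\ Lemma \ref{groups}(i)).

\begin{proposition}\label{with}
If $X$ is not exceptional, then Prop.\ \ref{criterion} applies for suitable weights.
\end{proposition}
\begin{proof}
For $i\leq a$, let $(2,3,m_i)$ be the signature of $C_i$, and let $\mathcal C_i$ be the conjugacy class of its monodromy element of order $m_i$. By Lemma \ref{groups}, $|\mathcal C_i|\geq4$. Call a branch point $b$ of any of the four curves \emph{special} if $\gamma_b\in\mathcal C_1\cup\dots\cup\mathcal C_a$.

\textbf{Step 1:} Suppose that some curve, say $C_4$, has no special point.

Take $w^{1/6}$ on the curves of kind I and $w^{1/4}$ on the others. Consider a type of order at least $5$ with non-negative defect. If $k_i\geq2$ for all $i\leq a$, then $\sum k_iw_i(b_i)\geq a/3+(4-a)/4>1$, a contradiction. So $k_i=1$ for some $i\leq a$, and the class of the type is $\mathcal C_i$. Since $b_4$ is not special, $k_4\geq2$. Hence $\sum k_iw_i(b_i)\geq3\cdot\frac16+\frac12=1$. Equality must hold, which means that $a=3$ and $k=(1,1,1,2)$.

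Now lower all the weights, so that all $\delta_i>0$. If there is no type as above, we are done. Otherwise $\delta_1=\delta_2=\delta_3=\eta$ and $\delta_4\geq r\eta$, where $r$ is the number of branch points of $C_4$ with $m_b\geq5$. At most $r$ types have positive defect, and this defect is $5\eta$. Since $5^4/(2\cdot4^3)<4!$, inequality \eqref{count} holds.

\textbf{Step 2:} From now on every curve has a special point. We derive a general estimate.

Let $u=1/7$ if some $m_i$ equals $7$, and $u=1/8$ otherwise. Give weight $u$ to the special points and weight $\max(1/m_b,1/4)$ to the others. Put
\[
\lambda_i=(1/6-u)^{-1}\quad(i\leq a),\qquad \lambda_i=(1/4-u)^{-1}\quad(i>a).
\]
Let $r_i\geq1$ be the number of special points of $C_i$, and let $r_i'$ be the number of its non-special branch points with $m_b\geq5$. By Lemma \ref{weights}, $r_i\leq\lambda_i\delta_i$. In particular $\delta_i>0$. We also have $r_i'\leq\lambda_i\delta_i$. This is clear for $r_i'\leq1$. For $r_i'\geq2$ it follows from $\lambda_i\geq8$ and
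\[
\delta_i\geq-2+\tfrac34(r_i'+1)\geq r_i'/8 .
\]

Let $\tau$ have positive defect. One of the terms $k_iw_i(b_i)$ is smaller than $1/4\leq2u$. For this $i$, the point $b_i$ is special and $k_i=1$. Hence the class of $\tau$ is one of $\mathcal C_1,\dots,\mathcal C_a$. If some $b_j$ is not special, then $k_j\geq2$, and the $j$-th term is at least $1/2$. The other three points are then special with $k_i=1$, and $k_j=2$, so that $\eps(\tau)=\frac12-3u$.

Let $s_0$ be a lower bound for $s(\tau)$ over the types of positive defect. We have shown that the left side of \eqref{count} is at most $s_0^{-3}S(u)\prod\lambda_i\delta_i$, where
\[
S(u)=\sum_{k\in\Z_{>0}^4}\frac{(1-u\sum k_i)_+^4}{k_1k_2k_3k_4}+2\Bigl(\frac12-3u\Bigr)^4 .
\]
So it suffices to check that
\begin{equation}\label{goal}
\lambda_1\lambda_2\lambda_3\lambda_4\,S(u)<24s_0^3 .
\end{equation}
The sum of $1/(k_1k_2k_3k_4)$ over all $k$ with $\sum k_i=4,5,6,7$ equals $1,2,\frac{17}6,\frac72$ respectively. Thus
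\begin{align*}
7^4S(1/7)&=81+2\cdot16+\tfrac{17}6+\tfrac18<116,\\
8^4S(1/8)&=256+2\cdot81+\tfrac{17}6\cdot16+\tfrac72+2<469 .
\end{align*}

\textbf{Step 3:} We apply Lemma \ref{groups}.

Suppose that some $m_i=7$. The class of a type of positive defect then contains a generator of a stabilizer of order $7$ on $C_i$, so we may take $s_0=19$. All $\lambda_j\leq42$, and $6^4\cdot116<24\cdot19^3$ gives \eqref{goal}.

Otherwise $u=1/8$ and $\prod\lambda_i=3^a8^4$, so the left side of \eqref{goal} is less than $469\cdot3^a$. If $a=1$, we take $s_0=4$ and use $469\cdot3<24\cdot4^3$. If no curve has level $3$, $4$ or $6$, we take $s_0=12$ and use $469\cdot81<24\cdot12^3$.

Since $X$ is not exceptional, it remains to treat the case where all curves of kind I have level $6$. Then $|\mathcal C_i|\geq7$, and all special points have the same $m_b=m\geq12$, a multiple of $6$. In a type with four special points, the numbers $\gcd(k_i,m)$ must be equal. So only $k=(1,1,1,1)$ is needed in the sum defining $S(1/8)$, and $469$ can be replaced by $258$. For $a\leq3$ we conclude from $258\cdot27<24\cdot7^3$.

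For $a=4$ we give the special points weight $1/10$ instead, so that all $\delta_i=1/15$. A type of positive defect has $\sum k_i\leq9$ and equal $\gcd(k_i,m)$. Hence $k$ is $(1,1,1,1)$, a permutation of $(1,1,1,5)$, or $(2,2,2,2)$. We have $s(\tau)\geq7$ in the first two cases. In the last case $s(\tau)\geq2$, because the level is $6$. The left side of \eqref{count} is therefore at most
\[
10^{-4}\Bigl(\frac{6^4+4\cdot2^4/5}{7^3}+\frac1{2^3}\Bigr)<4\cdot10^{-4}<\frac{24}{15^4}.\qedhere
\]
\end{proof}

\begin{proposition}\label{exceptional}
If $X$ is exceptional, then there are two distinct admissible divisors.
\end{proposition}
\begin{proof}
Let $\ell\in\{3,4\}$ be the common level, so that $\bar G$ is $A_4$ or $S_4$. Up to equivariant isomorphism, $\bar G$ has only one faithful action on $\PP^1$. By Lemma \ref{groups}(i), the quotients by $Z(G)$ thus give equivariant maps $x_i\colon C_i\to\PP^1$, $i\leq a$, to one and the same $\bar G$-curve.

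For $i\leq a$, let $w_i$ have the values $\frac12,\frac13,u$ at the three branch points, where $u=1/12$ if $\ell=3$ and $u=1/8$ if $\ell=4$. Then $\delta_i=1/|\bar G|$, so $K_{C_i}-D(w_i)\sim_\Q x_i^*\mathcal O(1)$ by \eqref{hurwitz}. For $i<j\leq a$, let $\Delta_{ij}$ be the pull-back of the diagonal under $(x_i,x_j)$. Then
\[
D_{ij}:=D(w_i)+D(w_j)+\Delta_{ij}\sim_\Q K_{C_i}+K_{C_j}.
\]

\textbf{Step 1:} For every fixed pair $(g,P)$ we have
\begin{equation}\label{half}
\alpha_i+\alpha_j+v(D_{ij})\geq1/2 .
\end{equation}

This is clear if $g$ has order at most $4$. Otherwise $P_i$ and $P_j$ lie over the third branch points, and by \eqref{share} the left side is $(k_i+k_j)u+v(\Delta_{ij})$. The element $\bar g$ rotates $\PP^1$ at $x_i(P_i)$ by the angle $2\pi k_i/\ell$, and a non-trivial rotation has opposite angles at its two fixed points. So if $k_i\equiv k_j$ and $2k_i\not\equiv0$ modulo $\ell$, then $x_i(P_i)=x_j(P_j)$ and
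\begin{equation}\label{diagonal}
v(\Delta_{ij})\geq\min(k_i,k_j)/\ell .
\end{equation}
If $(k_i+k_j)u\geq1/2$, there is nothing to prove. Assume the contrary. For $\ell=4$ we then have $k_i+k_j\leq3$, and comparing the orders of $\bar g$ gives $k_i=k_j=1$. For $\ell=3$ we have $m=12$, and $k_i,k_j$ lie both in $\{1,5,7,11\}$ or both in $\{2,10\}$. Since $k_i+k_j\leq5$, we get $k_i=k_j\in\{1,2\}$. In either case \eqref{diagonal} applies, and $2u+1/\ell=1/2$ gives \eqref{half}.

\textbf{Step 2:} We construct the two divisors.

If $a=4$, take $D_{12}+D_{34}$ and $D_{13}+D_{24}$. Assume now that $a\leq3$. For $i>a$ let $w_i=w^{1/4}$, and choose an effective $A_i\sim_\Q K_{C_i}-D(w_i)$, which is possible by Lemma \ref{weights}. By \eqref{share} and \eqref{half}, the divisor
\[
D=\frac1{a-1}\sum_{i<j\leq a}D_{ij}+\sum_{i>a}\bigl(D(w_i)+A_i\bigr)
\]
is admissible. If $C_4$ is of kind III, then $A_4$ is ample and can be moved, so we are done.

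Let $C_4$ be of kind II. It is enough to find a branch point $b$ of $C_4$ with $m_b\geq5$ such that \eqref{adm} is strict for $D$ at all fixed pairs with $P_4$ over $b$. Indeed, we can then subtract $\eta$ from $w_4(b)$, which makes $A_4$ ample. Strictness is automatic when $k_4\geq2$, so we need only consider $g=\gamma_{P_4}$.

Suppose that $\ell=4$. The triangle group of signature $(2,4,4)$ is metabelian and $S_4$ is not. Hence $C_4$ has a branch point $b$ such that $\bar\gamma_b$ has order $3$. As $m_b\neq3$, we get $m_b\geq6$. A stabilizer on $C_1$ has order at most $3$ or has image of order $4$ in $\bar G$. So $\gamma_b$ fixes no point of $C_1$, and $b$ is as required.

Suppose that $\ell=3$. For $i=1,2$, the map $x_i$ sends the points with stabilizer of order $12$ onto one of the two four-element orbits of $A_4$ on $\PP^1$. Call this orbit $V_i$. Each element of order $3$ of $A_4$ has one fixed point in each of the two orbits.

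If $V_1\neq V_2$, then $k_1\equiv-k_2\not\equiv0\pmod3$ for all fixed pairs of order at least $5$. In this case the proof of \eqref{half} does not use $\Delta_{12}$. We may therefore replace $\Delta_{12}$ in $D$ by any other member of its linear system, and we are done.

Finally let $V_1=V_2$. The two monodromy elements of $C_4$ of order at least $4$ map to the two generators of the quotient $\Z_3$ of $A_4$. So one of them, say $\gamma_b$, rotates by $4\pi/3$ at its fixed point in $V_1$, and again $m_b\geq6$. For $g=\gamma_{P_4}$ with $P_4$ over $b$, we get $k_1\equiv k_2\equiv2\pmod3$. By \eqref{diagonal}, $v(\Delta_{12})\geq2/3$, so \eqref{half} is strict for $D_{12}$. Thus $b$ is as required.
\end{proof}

Propositions \ref{without}, \ref{with} and \ref{exceptional} cover all cases. Together with Lemma \ref{extension} and Prop.\ \ref{criterion} they give:

\begin{theorem}\label{four}
Let $X=\Pi/G$ be a product-quotient fourfold. Then $\Pi$ carries an admissible divisor and $\kappa(X)\geq1$. If $X$ is not of general type, then $G$ has an abelian subgroup of index at most two, or $\bar G$ is isomorphic to $A_4$ or $S_4$.
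\end{theorem}

\subsection{Examples}\label{sectionexamples}
We describe curves by affine equations.

\begin{example}\label{hyperelliptic}
Let $g\geq2$, let $C$ be the curve $y^2=x^{2g+1}+1$, and let $G=\mu_{2g+1}\times\mu_2$ act by scaling $x$ and $y$. Consider the map $C^n/G\dashrightarrow\PP^{n-1}$ given by $(x_1:\dots:x_n)$. On a general fibre we write $x_i=c_iz$ and $t=z^{2g+1}$. The function field of the fibre is generated by $t$ and the products $y_iy_j$, where $y_i^2=c_i^{2g+1}t+1$. So the fibre is a $\Z_2^{n-1}$-cover of $\PP^1$ with $n$ branch points. It has genus $0$ for $n=3$ and genus $1$ for $n=4$. Hence $C^3/G$ is uniruled and $C^4/G$ is not of general type.
\end{example}

\begin{example}
Let $F_0=x^4+xy^3$, let $C$ be the curve $F_0=1$ of genus $3$, and let $G\subset GL_2(\C)$ be the stabilizer of $F_0$, a group of order $48$. We claim that $\kappa(C^4/G)=1$.

The orbit $O=GL_2\cdot F_0$ is open in the cone $I=0$, where $I$ is the quadratic invariant of binary quartics. The variety $C^4/G$ is birational to
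\[
\{(F,p_1,\dots,p_4)\in O\times(\C^2)^4: F(p_i)=1\}/GL_2,
\]
which maps to $\PP^1$ by the cross-ratio of the lines $\C p_i$. On a general fibre we may write $p_i=q_i/t_i$ with fixed vectors $q_i$. The equations $F(q_i)=t_i^4$ determine $F$ up to adding $zF_1$, where $F_1$ vanishes at the $q_i$ and $I(F_1)\neq0$. After completing the square, $I(F)=0$ becomes $z^2=Q(t_1^4,\dots,t_4^4)$ with a quadratic form $Q$. So the fibre is open in a double cover of $\PP^3$ defined by an octic, and its components have $\kappa\leq0$. The easy addition inequality \cite[Theorem 6.12]{Ue75} gives $\kappa(C^4/G)\leq1$, and Theorem \ref{four} gives equality.
\end{example}

\begin{example}
We include a threefold of Kodaira dimension zero for completeness, with no claim of novelty (cf.\ \cite{FGP20}). Let $C$ be the curve $y^2=x^6+1$, and let $\zeta\in G=\mu_6$ act by $(\zeta x,\zeta^3y)$. The signature is $(3,6,6)$, so the weights $w^{1/3}$ give an admissible divisor on $C^3$. On the other hand, $C^3/G$ is birational to
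\[
\{y_1^2-x_1^6=y_2^2-x_2^6=y_3^2-x_3^6\}\subset\PP(1,1,1,3,3,3),
\]
a complete intersection with isolated singularities and trivial canonical class. Hence $\kappa(C^3/G)=0$.
\end{example}

\section{Quotients of higher dimension}

\begin{theorem}\label{five}
Every product-quotient variety of dimension $n\geq5$ is of general type.
\end{theorem}
\begin{proof}
For each four-element subset $J\subset\{1,\dots,n\}$, Theorem \ref{four} provides an admissible divisor $D_J$ on $\prod_{i\in J}C_i$. A fixed pair of $\Pi$ projects to a fixed pair of this partial product. So the pull-back of $D_J$ satisfies \eqref{adm} at every fixed pair of $\Pi$. The same holds for the average $D$ of all the $D_J$, and $D\sim_\Q\frac4nK_\Pi$. Hence $D+A$ is admissible for every effective $A\sim_\Q(1-\frac4n)K_\Pi$. This class is ample, so $\dim R_d$ grows like $d^n$ for divisible $d$. We conclude by Lemma \ref{extension}.
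\end{proof}

Theorems \ref{four} and \ref{five} immediately give:

\begin{corollary}
A product-quotient variety of dimension at least four is neither uniruled nor birational to a Calabi--Yau variety.
\end{corollary}

\begin{corollary}
Let $S\to B$ be a smooth projective family of curves over a variety, all of whose fibres are isomorphic to a curve $C$ of genus $g\geq2$. Then the fifth fibre power $S^5_B$ dominates a fivefold of general type. For every $g\geq2$ there is such a family for which $S^4_B$ dominates no positive-dimensional variety of general type.
\end{corollary}
\begin{proof}
Let $G=\operatorname{Aut}(C)$, and let $T\to B$ be the $G$-torsor of isomorphisms from $C$ to the fibres. Then $S^5_B=(C^5\times T)/G$ dominates $C^5/G$, and Theorem \ref{five} applies.

For the second statement, take $C$ and $G$ as in Example \ref{hyperelliptic}. Let $T=(\C^*)^2\supset G$, $B=T/G$ and $S=(C\times T)/G$. In the sequence
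\[
S^4_B\to C^4/G\dashrightarrow\PP^3\to\{\mathrm{point}\}
\]
the general fibres are $T$, a curve of geometric genus one, and $\PP^3$. A variety of general type is not covered by curves of geometric genus at most one. So a dominant rational map from $S^4_B$ to such a variety factors successively through these three maps, and it is constant.
\end{proof}

For factors of higher dimension we need the following theorem of Hacon, McKernan and Xu (\cite[Section 7]{HMX14}; see also \cite[Theorem 8.1]{BZ16}). Given $r$ and a set $\Lambda\subset[0,1]$ satisfying the descending chain condition, there is a rational number $0<e<1$ with this property: if $(Y,B)$ is a projective log canonical pair of dimension at most $r$ with coefficients in $\Lambda$, and $K_Y+B$ is big, then $K_Y+eB$ is big.

\begin{theorem}\label{higher}
For every $r$ there is a number $N(r)$ such that the following holds. Let $V_1,\dots,V_n$ be smooth projective varieties of general type with $1\leq\dim V_i\leq r$, and let a finite group $G$ act faithfully on each of them. If $n\geq N(r)$, then the diagonal quotient $X=(V_1\times\dots\times V_n)/G$ is of general type.
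\end{theorem}
\begin{proof}
Write $K_{V_i}$ as the pull-back of $K_{V_i/G}+\Delta_i$. The coefficients of $\Delta_i$ lie in $\Lambda=\{1-1/m:m\geq1\}\cup\{1\}$. Let $Y_i$ be a log resolution of the klt pair $(V_i/G,\Delta_i)$, and let $B_i$ be the strict transform of $\Delta_i$ plus the reduced exceptional divisor. Then $K_{Y_i}+B_i$ is big, and so is $K_{Y_i}+eB_i$ for $e$ as above. We show that any $N(r)\geq1/(1-e)$ works.

Put $Y=\prod Y_i$ and $B=\sum B_i$. The pair $(Y,B)$ is log canonical, and $K_Y+eB$ is big. Choose a resolution $\tilde X\to X$ such that the generically finite map $f\colon\tilde X\to Y$ is a morphism. For divisible $d$, regard $\sigma\in H^0(Y,d(K_Y+eB))$ as a rational pluricanonical form. It suffices to show that $f^*\sigma$ is regular along every prime divisor $E\subset\tilde X$.

By the K\"unneth formula, $\sigma$ pulls back to a regular form on $\prod V_i$. If $E$ dominates some $Y_i$, then its general point lies over the locus where $G$ acts freely on $\prod V_i$. In this case $f^*\sigma$ is regular along $E$.

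Otherwise $f(E)$ is contained in a product of proper subvarieties of the $Y_i$, so it has codimension at least $n$. The restriction of $\operatorname{ord}_E$ to $\C(Y)$ is $c\cdot\operatorname{ord}_F$ for a divisor $F$ over $Y$ and an integer $c\geq1$. The log discrepancies of $F$ satisfy
\[
A(F;Y,eB)=(1-e)A(F;Y,0)+eA(F;Y,B)\geq(1-e)n\geq1 .
\]
By the ramification formula, $\operatorname{ord}_E(f^*\sigma)\geq d\,(cA(F;Y,eB)-1)\geq0$.
\end{proof}

\begin{remark}
By Theorem \ref{five} and Example \ref{hyperelliptic}, the optimal value of $N(1)$ is $5$. We do not know the optimal value for any $r\geq2$.
\end{remark}

\end{document}
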